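\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Boundary singularities which no moderate solution can see.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dynkin \cite{D1} asked whether every non-negative solution of $\Delta u=\psi(u)$ in a bounded smooth domain is $\sigma$-moderate, and hence determined by its fine trace. Mselati \cite{Ms}, Dynkin \cite{D2} and Marcus \cite{Ma} proved this for powers. We show that in general the answer is no, in every dimension $d\geq2$, and for branching mechanisms in every dimension $d\geq 3$. One may take $\psi$ within an arbitrarily slowly growing factor of any power above the critical one. Every solution which does not blow up on the whole boundary then shares its trace with a continuum of others. One of our estimates can be read in terms of the prolific backbone of \cite{BKM}, taken at a variable level.
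\end{abstract}

\section{Introduction}

Let $D$ be a bounded smooth domain in $\mathbb{R}^d$, $d\geq 2$. The problem of describing all non-negative solutions of
\begin{equation}\label{pde}
\Delta u=\psi(u)\quad\text{in }D
\end{equation}
by data on $\partial D$ has been studied both analytically and, when $\psi$ is a branching mechanism, through super-Brownian motion. For $\psi(\lambda)=\lambda^q$ with $1<q<q_c:=(d+1)/(d-1)$, Le Gall \cite{LG} (for $d=q=2$) and Marcus and V\'eron \cite{MV1} showed that a solution is determined by a closed singular set and a Radon measure on its complement. For larger $q$ this description is too coarse. Kuznetsov \cite{Ku} and Dynkin and Kuznetsov \cite{DK} therefore introduced the {\it fine trace}, for a wide class of convex functions $\psi$. They proved that it classifies the {\it $\sigma$-moderate} solutions, which are the increasing limits of solutions having a harmonic majorant. Their classification is complete precisely when every solution is $\sigma$-moderate. Whether this is so is asked in the Epilogue of Dynkin \cite{D1}.

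For powers the answer is yes. This was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{D2} for $1<q\leq2$ and by Marcus \cite{Ma}, building on \cite{MV2}, for all $q>1$. In particular, a compact subset of $\partial D$ then supports a non-zero solution only if it supports a non-zero moderate one. Ancona and Marcus \cite{AM} extended parts of the theory to Lipschitz domains and to more general non-linearities, under additional assumptions, and characterised a conditional form of removability by a capacity. To our knowledge, Dynkin's question has remained open for his class as a whole.

In another direction, Berestycki, Kyprianou and Murillo-Salas \cite{BKM}, following \cite{EO,DW,BFM}, decomposed a supercritical superprocess along a branching particle system, the {\it backbone}. Its generator is read off from the branching mechanism at its positive root, and each of its particles is replaced by at least two others, so that no line of descent ever ends. Subtracting a linear term from a critical mechanism turns any level $\Lambda$ into such a root, at the price of killing at rate $\psi(\Lambda)/\Lambda$. (Embedded trees at other levels also appear in \cite{DW,FS}.) If $\psi$ is almost linear over a long range of levels, then one may raise $\Lambda$ greatly while hardly raising the killing rate. A single line of descent can then carry a singularity much further than the natural length scale $(\Lambda/\psi(\Lambda))^{1/2}$.

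In this paper we use such almost linear stretches to answer Dynkin's question in the negative. We give a condition on $\psi$ under which there are compact sets $K\subset \partial D$ that support solutions almost as large as the solution with infinite boundary values, yet support no moderate solution. It follows that no solution is determined by its fine trace, except possibly those which blow up on all of $\partial D$. For any $q>q_c$ and any function $L$ tending to infinity, the condition is met by some $\psi$ with
\[
\lambda^q/L(\lambda)\leq\psi(\lambda)\leq\lambda^q\qquad\text{for large }\lambda,
\]
and this $\psi$ is a branching mechanism when $q\leq 2$. Finally, we give one branching mechanism for which the classification fails in all dimensions $d\geq3$, already for solutions with a single boundary singularity.

Two earlier ideas should be acknowledged. Replacing a piece of boundary by a fine array of small obstacles is the familiar device of Cioranescu and Murat \cite{CM}. For interior isolated singularities, V\'azquez and V\'eron \cite{VV} observed that, for irregular non-decreasing $\psi$, the absence of solutions with a Dirac source need not imply removability. Our last example is in that spirit.

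Section \ref{prelim} collects notation, standard facts and a Feynman--Kac estimate with its backbone interpretation. In Section \ref{results} we state a key bound for small boundary caps, deduce the main theorem from it, and give the examples. The key bound and the last example are proved in Section \ref{proofs}, which ends with the proof of a technical lemma on traces.

\section{Preliminaries}\label{prelim}

Throughout, {\it solution} means non-negative solution of (\ref{pde}). The letters $c$ and $C$ denote positive constants, which may change from line to line and may depend on $D$ and $\psi$.

\subsection{Dynkin's class}\label{class}

Let $\mathcal{D}$ be the class of functions $\psi\in C^1[0,\infty)\cap C^2(0,\infty)$ such that $\psi(0)=\psi'(0)=0$, $\psi''>0$, $\psi(2\lambda)\leq C\psi(\lambda)$ and
\begin{equation}\label{KO}
\int_1^\infty\frac{{\rm d}\lambda}{\sqrt{\lambda\psi(\lambda)}}<\infty .
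\end{equation}
The last requirement is the Keller--Osserman condition. This is the class in which the fine trace is developed in \cite{D1,D2}. We write
\[
\kappa(\lambda)=\psi(\lambda)/\lambda,
\]
which is an increasing function. By Bernstein's theorem, $\psi\in\mathcal{D}$ is a (critical) branching mechanism, that is
\[
\psi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi({\rm d}x),
\]
if and only if $\psi''$ is completely monotone.

All our examples have the form
\begin{equation}\label{family}
\psi(\lambda)=\sum_{n\geq1}\beta_n\frac{\lambda^q}{(1+\lambda/\lambda_n)^{q-1}},
\end{equation}
where $q>1$, $\beta_n,\lambda_n>0$ and $\sum\beta_n<\infty$. Differentiating twice gives
\[
\psi''(\lambda)=q(q-1)\sum_{n\geq1}\beta_n\lambda^{q-2}(1+\lambda/\lambda_n)^{-q-1},
\]
and clearly $\psi(2\lambda)\leq2^q\psi(\lambda)$. Thus (\ref{family}) belongs to $\mathcal{D}$ as soon as (\ref{KO}) holds, and it is a branching mechanism when $q\leq2$. We shall also use
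\begin{equation}\label{terms}
2^{1-q}\min(\lambda^q,\lambda_n^{q-1}\lambda)\leq\frac{\lambda^q}{(1+\lambda/\lambda_n)^{q-1}}\leq\min(\lambda^q,\lambda_n^{q-1}\lambda).
\end{equation}

\begin{center}
{\bf From now on $\psi\in\mathcal{D}$, and $D$ is any bounded smooth domain in $\mathbb{R}^d$, $d\geq2$.}
\end{center}

\subsection{Brownian motion near the boundary}

Let $\xi$ be Brownian motion with generator $\Delta$, with law $P_x$ and expectation $E_x$. Write $\tau_\Omega$ for its exit time from an open set $\Omega$ and $G_\Omega$ for the Green operator. Put $\delta(x)={\rm dist}(x,\partial D)$ and $D_b=\{x\in D:\delta(x)>b\}$. The Green function $G$ and the Poisson kernel $\mathsf{p}$ of $D$ satisfy the classical estimates (see \cite{Z,CZ})
\begin{gather}
c\,\delta(x)|x-y|^{-d}\leq\mathsf{p}(x,y)\leq C\delta(x)|x-y|^{-d},\qquad E_x\tau_D\leq C\delta(x),\label{poisson}\\
G(x,z)\leq C\delta(z)|x-z|^{1-d}\min\{1,\delta(x)/|x-z|\},\label{Gup}\\
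G(x,z)\geq c\,\delta(x)\delta(z)|x-z|^{-d}\quad\text{if }\delta(x)\delta(z)\leq|x-z|^2.\label{Glow}
\end{gather}

Let $\mathbf{n}_y$ be the inward unit normal at $y\in\partial D$. Fix $\rho_0>0$ such that $y+r\mathbf{n}_y$ is at distance $|r|$ from $\partial D$ whenever $|r|\leq4\rho_0$. For $r\leq\rho_0$, define a boundary cap and a closed ball above it by
\[
Q(y,r)=\partial D\cap B(y,r),\qquad W(y,r)=\overline{B}(y+r\mathbf{n}_y,r/4).
\]

\begin{lemma}\label{passage}
Let $a>0$, $y\in\partial D$, $0<r\leq\rho\leq\rho_0$ and $x\in W(y,\rho)$. Let $T$ be the hitting time of $W(y,r)$. Then both
\[
E_x[e^{-aT};\,T<\tau_D]\qquad\text{and}\qquad E_x[e^{-a\tau_D};\,\xi_{\tau_D}\in Q(y,r)]
\]
are at least $\exp\{-C(1+\rho\sqrt a+\log(\rho/r))\}$, where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
Put $r'=\min(r,a^{-1/2})$. Join $x$ to $y+\rho\mathbf{n}_y$ by a segment and continue along the normal to $y+r'\mathbf{n}_y$. On this path choose points $x_0=x,x_1,\dots,x_N=y+r'\mathbf{n}_y$, one of which is $y+r\mathbf{n}_y$, such that
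\[
|x_{i+1}-x_i|\leq t_i:=\tfrac1{20}\min(\delta(x_i),a^{-1/2}).
\]
Since $\log(r/r')\leq\rho\sqrt a$, this can be done with $N\leq C(1+\rho\sqrt a+\log(\rho/r))$.

Note that $t_{i+1}/t_i\in[1/2,2]$. By scaling, Brownian motion started in $B(x_i,t_i)$ has probability at least $c$ of lying in $B(x_{i+1},t_{i+1})$ at time $t_i^2$ without having left $B(x_i,4t_i)\subset D$. The discount for this step is $e^{-at_i^2}\geq e^{-1}$. One of the balls $B(x_i,t_i)$ lies in $W(y,r)$, so the Markov property gives the first bound.

From the last ball, with probability at least $c$, the motion stays for a time $r'^2$ within distance $r'/10$ of the segment $[y+r'\mathbf{n}_y,y-r'\mathbf{n}_y]$ and finishes within $r'/10$ of $y-r'\mathbf{n}_y$. It has then left $D$ within distance $r'/5$ of $y$. This gives the second bound.
\end{proof}

\subsection{Moderate solutions and null sets}

The following facts are standard; see \cite{D1,MV3}. Let $\Omega$ be a bounded open set with smooth boundary, and $f\geq0$ a bounded Borel function on $\partial\Omega$. There is a unique bounded non-negative function $u=S_\Omega f$ such that
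\begin{equation}\label{mild}
u(x)+G_\Omega[\psi(u)](x)=E_xf(\xi_{\tau_\Omega}),\qquad x\in\Omega .
\end{equation}
It solves $\Delta u=\psi(u)$ in $\Omega$ and attains the value of $f$ at each point of continuity of $f$. The map $S_\Omega$ is increasing, and is continuous under bounded pointwise convergence. The comparison principle holds. The sum of two solutions is a supersolution, as is the sum of a solution and a positive constant. By (\ref{KO}), the set of all solutions is compact under locally uniform convergence.

For a relatively open set $O\subset\partial D$, define the solution
\[
u_O=\sup_{\Lambda>0}S_D(\Lambda\mathbf{1}_O).
\]
It is also the supremum of $S_Df$ over continuous $f\geq0$ with compact support in $O$. The solution $u_{\partial D}$ tends to infinity at the boundary. For compact $K\subset\partial D$ there is a largest solution $U_K$ tending to zero at each point of $\partial D\setminus K$. Directly from the definitions,
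\begin{equation}\label{outer}
u_O\leq U_{\overline O},\qquad\text{and}\qquad U_{K_m}\downarrow U_K\ \text{ if }K_m\downarrow K .
\end{equation}

A solution $v$ is {\it moderate} if it has a harmonic majorant. In that case there is a unique finite measure $\nu$ on $\partial D$, the {\it trace} of $v$, such that
\begin{equation}\label{trace}
v+G_D[\psi(v)]=\int_{\partial D}\mathsf{p}(\cdot,y)\,\nu({\rm d}y),\qquad\text{and moreover}\qquad\int_D\delta\,\psi(v)\,{\rm d}x<\infty .
\end{equation}
A solution is {\it $\sigma$-moderate} if it is the limit of an increasing sequence of moderate solutions. We call a Borel subset of $\partial D$ {\it null} if no trace of a moderate solution charges it. The next lemma is our test for null sets. Its proof is independent of the main argument and is given in Section \ref{tech}.

\begin{lemma}\label{layer}
Let $v$ be a moderate solution with trace $\nu$ and let $K\subset\partial D$ be compact. Put $T_\ell=\{x\in D:\ell<\delta(x)<2\ell,\ {\rm dist}(x,K)<2\ell\}$. Then
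\[
\nu(K)\leq C\liminf_{\ell\downarrow0}\frac1\ell\int_{T_\ell}v\,{\rm d}x .
\]
\end{lemma}

\subsection{Prolific individuals at level $\Lambda$}

Fix $\Lambda>0$ and put
\[
\psi_\Lambda(\lambda)=\psi(\lambda)-\kappa(\Lambda)\lambda,\qquad F_\Lambda(s)=\frac{1}{\Lambda}\psi_\Lambda(\Lambda(1-s)),\quad s\in[0,1].
\]
If $\psi$ is a branching mechanism, then $\psi_\Lambda$ is a supercritical one whose positive root is $\Lambda$. The backbone associated with $\psi_\Lambda$ in \cite{BKM} is a branching Brownian motion with generator
\[
F_\Lambda(s)=\Lambda\kappa'(\Lambda)\sum_{j\geq2}p_j(s^j-s),
\]
where $(p_j)_{j\geq2}$ is a probability distribution. To return from $\psi_\Lambda$ to $\psi$, we kill each particle at rate $\kappa(\Lambda)$. We call the resulting system the {\it $\Lambda$-backbone}.

\begin{lemma}\label{backbone}
Let $\Omega$ be as in (\ref{mild}) and let $0\leq f\leq\Lambda$. Then
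\begin{equation}\label{line}
S_\Omega f(x)\geq E_x\big[e^{-\kappa(\Lambda)\tau_\Omega}f(\xi_{\tau_\Omega})\big],\qquad x\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\psi$ is a branching mechanism. Start the $\Lambda$-backbone from one particle at $x$ and stop the particles on $\partial\Omega$. Independently mark a particle stopped at $y$ with probability $f(y)/\Lambda$. Let $\pi(x)$ be the probability that some particle is marked. Conditioning on the first splitting or killing, and then removing the exponential factor by the Feynman--Kac formula, we obtain
\[
1-\pi=E_\cdot[1-f(\xi_{\tau_\Omega})/\Lambda]+G_\Omega[\kappa(\Lambda)\pi+F_\Lambda(1-\pi)].
\]
Since $\kappa(\Lambda)\pi+F_\Lambda(1-\pi)=\psi(\Lambda\pi)/\Lambda$, this is (\ref{mild}) for $\Lambda\pi$. Hence $S_\Omega f=\Lambda\pi$. Now follow the first child at each splitting. No splitting is childless, so this line of descent is a Brownian motion killed at rate $\kappa(\Lambda)$. The probability that it ends in a marked particle is at most $\pi(x)$, and this is (\ref{line}).

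For general $\psi\in\mathcal{D}$ the same decomposition holds analytically. The function $u=S_\Omega f$ takes values in $[0,\Lambda]$, and the Feynman--Kac formula turns (\ref{mild}) into
\[
u(x)=E_x\big[e^{-\kappa(\Lambda)\tau_\Omega}f(\xi_{\tau_\Omega})\big]-\Lambda E_x\int_0^{\tau_\Omega}e^{-\kappa(\Lambda)t}F_\Lambda\big(1-u(\xi_t)/\Lambda\big)\,{\rm d}t .
\]
As $\kappa$ is increasing, $F_\Lambda\leq0$ on $[0,1]$, and (\ref{line}) follows.
\end{proof}

\section{Failure of the classification}\label{results}

\subsection{Corners and small caps}

Our condition asks that $\psi$ grow at a supercritical rate up to certain levels, and be almost linear for a long time afterwards.

\begin{definition}\label{corner}
We say that $\psi$ has {\rm corners} in dimension $d$ if there are $p>q_c$, $C_0<\infty$ and levels $1\leq\lambda_n\to\infty$ such that, for all $n\geq1$,
\begin{description}
\item[(i)] $\psi(\lambda)\leq C_0\psi(\lambda_n)(\lambda/\lambda_n)^p$ for $1\leq\lambda\leq\lambda_n$;
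\item[(ii)] $\kappa(n\lambda_n)\leq C_0\kappa(\lambda_n)$.
\end{description}
We then write $\ell_n=\kappa(\lambda_n)^{-1/2}$ and $\sigma_n=\lambda_n\ell_n^{d-1}$.
\end{definition}

Put $\gamma=\frac12(p-1)(d-1)-1$, which is positive because $p>q_c$. Taking $\lambda=1$ in (i) gives $\psi(\lambda_n)\geq c\lambda_n^p$. Hence
\begin{equation}\label{small}
\ell_n\to0\qquad\text{and}\qquad\sigma_n\leq C\lambda_n^{-\gamma}\to0 .
\end{equation}

\begin{remark}\rm
The mean number of splittings along a line of descent of the $\Lambda$-backbone, before it is killed, is $\Lambda\kappa'(\Lambda)/\kappa(\Lambda)$. For $\psi(\lambda)=\lambda^q$ this is $q-1$ at every level. Condition (ii) says that its integral against ${\rm d}\Lambda/\Lambda$ over $[\lambda_n,n\lambda_n]$ stays bounded. At most of these levels, therefore, the backbone hardly branches.
\end{remark}

We shall see that a moderate solution can draw a mass of order at most $\sigma_n$ from each cap of radius $\ell_n$, up to an error which is small in total. The next theorem, proved in Section \ref{proofs}, says that $u_{Q(y,\ell_n)}$ behaves like a source of much greater mass.

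\begin{theorem}\label{key}
Suppose that $\psi$ has corners in dimension $d$, and let $t,A>0$. There is a sequence $b_n\to0$ with $b_n^{d-1}\geq A\sigma_n$ such that, for all large $n$ and all $y\in\partial D$,
\[
u_{Q(y,\ell_n)}(x)\geq t\qquad\text{whenever }\delta(x)=b_n\text{ and }|x-y|\leq2b_n .
\]
\end{theorem}

\subsection{Solutions which are not $\sigma$-moderate}

We now come to the main result.

\begin{theorem}\label{main}
Suppose that $\psi\in\mathcal{D}$ has corners in dimension $d$. Then the following hold.
\begin{description}
\item[(a)] For each $z\in D$ and $0<\theta<u_{\partial D}(z)$, there is a null compact set $K\subset\partial D$ with $U_K(z)\geq\theta$.
\item[(b)] Let $v$ be any solution which does not tend to infinity at every point of $\partial D$. There is a continuum of solutions $u\geq v$, $u\neq v$, which dominate exactly the same moderate solutions as $v$. None of them is $\sigma$-moderate.
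\end{description}
In particular, there are positive solutions which dominate no non-zero moderate solution.
\end{theorem}

\begin{proof}
{\it Construction of $K$.} We construct relatively open sets $O_0=\partial D,O_1,O_2,\dots$ and integers $n(m)\geq m$ such that, for $m\geq1$,
\begin{equation}\label{induct}
\overline{O}_m\subset O_{m-1},\qquad u_{O_m}(z)>\theta,
\end{equation}
and $O_m$ is a union of $N_m$ caps of radius $\ell_{n(m)}$, where $N_m\sigma_{n(m)}\leq1/m$.

Suppose that $u_{O_{m-1}}(z)>\theta$. Choose a continuous $f\geq0$, with compact support in $O_{m-1}$, such that $w=S_Df$ satisfies $w(z)>\theta$. Let $t=\max f$, and let $\omega$ be the modulus of continuity of $w$ on $\overline D$. A $b$-separated subset of $\partial D$ has at most $C_1b^{1-d}$ points when $b\leq\rho_0$. Apply Theorem \ref{key} with this $t$ and with $A=C_1m$. For large $n$, let $\{y_1,\dots,y_N\}$ be a maximal $b_n$-separated subset of the support of $f$, and put
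\[
O=\bigcup_{i=1}^NQ(y_i,\ell_n).
\]
Then $N\sigma_n\leq1/m$, and $\overline O\subset O_{m-1}$ when $n$ is large.

Let $\delta(x)=b_n$ and let $y$ be the point of $\partial D$ nearest to $x$. If $y$ is in the support of $f$, then $|x-y_i|\leq2b_n$ for some $i$, and so $u_O(x)\geq t\geq w(x)$. Otherwise $w(y)=0$, and so $w(x)\leq\omega(b_n)$. Thus $w\leq u_O+\omega(b_n)$ on $\partial D_{b_n}$. By comparison the same holds in $D_{b_n}$. Hence $u_O(z)>\theta$ for large $n$. We take such an $n\geq m$ as $n(m)$, and set $O_m=O$.

Let $K=\bigcap_m\overline{O}_m$. By (\ref{outer}) and (\ref{induct}), $U_K(z)\geq\theta$.

\medskip

{\it The set $K$ is null.} Let $w$ now be a moderate solution with trace $\nu$. Write $n=n(m)$ and $\ell=\ell_n$. The set $T_\ell$ of Lemma \ref{layer} is covered by $N_m$ balls of radius $3\ell$. Where $w\geq\lambda_n$ we have $\psi(w)\geq\ell^{-2}w$, so $w\leq\lambda_n+\ell^2\psi(w)$ everywhere. Since $\ell<\delta$ on $T_\ell$, it follows that
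\[
\frac1\ell\int_{T_\ell}w\,{\rm d}x\leq CN_m\sigma_n+\int_{\{\delta<2\ell\}}\delta\,\psi(w)\,{\rm d}x .
\]
Both terms tend to zero as $m\to\infty$, the second by (\ref{trace}) and (\ref{small}). Lemma \ref{layer} gives $\nu(K)=0$, which proves (a).

\medskip

{\it Proof that (a) implies (b).} This part does not use corners. Since $v$ does not blow up on all of $\partial D$, there is a point $z$ with $v(z)<u_{\partial D}(z)$. By (a), there is a null compact set $K$ with $U_K(z)>v(z)$. Fix $\theta\in(v(z),U_K(z))$.

For small $b>0$ and $\alpha\in[0,1]$, the function $S_{D_b}(v+\alpha U_K)$ lies between $v$ and the supersolution $v+U_K$. Its value at $z$ is continuous in $\alpha$, equals $v(z)$ at $\alpha=0$, and is at least $U_K(z)$ at $\alpha=1$. Choose $\alpha$ so that this value is $\theta$, and let $b\downarrow0$ along a subsequence. We obtain a solution $u$ with
\begin{equation}\label{sandwich}
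v\leq u\leq v+U_K,\qquad u(z)=\theta .
\end{equation}
Different values of $\theta$ give different solutions.

Let $w\leq u$ be a moderate solution, with trace $\nu$. We claim that $w\leq v$. The function $g=(w-v)^+$ is subharmonic, and it is bounded above both by $U_K$ and by $\int\mathsf{p}(\cdot,y)\nu({\rm d}y)$. Let $K_\varepsilon$ be the open $\varepsilon$-neighbourhood of $K$ in $\mathbb{R}^d$, and put
\[
h_\varepsilon=\int_{\partial D\cap K_{2\varepsilon}}\mathsf{p}(\cdot,y)\,\nu({\rm d}y).
\]
On $\partial D_b\cap K_\varepsilon$ we have $g\leq h_\varepsilon+C\nu(\partial D)b\,\varepsilon^{-d}$, by (\ref{poisson}). On $\partial D_b\setminus K_\varepsilon$ we have $g\leq U_K$, which tends uniformly to zero there as $b\downarrow0$. The maximum principle gives $g\leq h_\varepsilon$ in $D$. As $\nu(K)=0$, we have $h_\varepsilon\downarrow0$ when $\varepsilon\downarrow0$, and the claim follows.

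Thus $u$ and $v$ dominate the same moderate solutions. If $u$ were $\sigma$-moderate we would have $u\leq v$, contrary to $u(z)>v(z)$. The final assertion of the theorem is the case $v=0$.
\end{proof}

\begin{remark}\rm
The fine trace of a solution is a pair consisting of a set and a measure, and two pairs are identified if their measures agree and their sets differ by a null set. With this identification, every solution has the same fine trace as the largest $\sigma$-moderate solution below it; see \cite{DK} and Chapter 11 of \cite{D1}. Hence all the solutions in (b) have the same fine trace as $v$.
\end{remark}

\begin{remark}\rm
When $\psi$ is a branching mechanism, $1-e^{-U_K(x)}$ is the probability that the range in $D$ of super-Brownian motion, started from unit mass at $x$, meets $K$; see Chapter 10 of \cite{D1}. Part (a) then says that a null set can be hit with almost the same probability as the whole boundary. For $\psi(\lambda)=\lambda^q$, $1<q\leq2$, null compact sets are never hit.
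\end{remark}

It remains to show that corners occur. They do so as close to a power as one likes.

\begin{theorem}\label{powers}
Let $q>q_c$ and let $L$ be any positive function with $L(\lambda)\to\infty$ as $\lambda\to\infty$. Put $\beta_n=\frac12(n!)^{-q}$. If $\lambda_n$ increases fast enough, then the function $\psi$ in (\ref{family}) belongs to $\mathcal{D}$, has corners in dimension $d$, and satisfies
\[
\lambda^q/L(\lambda)\leq\psi(\lambda)\leq\lambda^q\qquad\text{for }\lambda\geq\lambda_1 .
\]
The conclusions of Theorem \ref{main} therefore hold for $\psi$. If $d\geq4$ and $q_c<q\leq2$, then $\psi$ is a branching mechanism.
\end{theorem}

\begin{proof}
Note that $\sum_{j\geq n}\beta_j\leq2\beta_n$, and in particular $\sum_j\beta_j\leq1$. Fix $p\in(q_c,q)$. Choose $\lambda_n\geq\lambda_{n-1}+1$ recursively, starting from $\lambda_0=0$, so large that
\[
B_n:=\sum_{j<n}\beta_j\lambda_j^{q-1}\leq\beta_n\lambda_n^{q-p}
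\]
and
\[
2^{1-q}\beta_{n+1}\geq\max\{1/L(\lambda),\lambda^{p-q}\}\qquad\text{for all }\lambda\geq\lambda_n .
\]
By (\ref{terms}) we have $\psi(\lambda)\leq\lambda^q$ everywhere, and $\psi(\lambda)\geq2^{1-q}\beta_{n+1}\lambda^q$ on $[\lambda_n,\lambda_{n+1}]$. This gives the stated bounds. It also gives $\psi(\lambda)\geq\lambda^p$ for $\lambda\geq\lambda_1$, whence (\ref{KO}).

Again by (\ref{terms}), $\psi(\lambda_n)\geq2^{1-q}\beta_n\lambda_n^q$. For $1\leq\lambda\leq\lambda_n$,
\[
\psi(\lambda)\leq B_n\lambda+2\beta_n\lambda^q\leq3\beta_n\lambda_n^{q-p}\lambda^p,
\]
which proves (i) of Definition \ref{corner}. Since $\beta_{n+1}n^q\leq\beta_n$,
\[
\psi(n\lambda_n)\leq(B_n+\beta_n\lambda_n^{q-1})n\lambda_n+2\beta_{n+1}n^q\lambda_n^q\leq4n\beta_n\lambda_n^q,
\]
which proves (ii). The last assertion was noted in Section \ref{class}.
\end{proof}

\subsection{One branching mechanism for all dimensions}

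Theorem \ref{powers} gives no branching mechanism when $d=3$, because then $q_c=2$. By lengthening the linear stretches we can cover this case too, with $K$ a single point.

\begin{theorem}\label{points}
There is a branching mechanism $\psi\in\mathcal{D}$, of the form (\ref{family}) with $q=2$, such that the following hold for every $d\geq3$ and every bounded smooth domain $D\subset\mathbb{R}^d$. Each $y\in\partial D$ is null, and yet there is a continuum of positive solutions vanishing on $\partial D\setminus\{y\}$. Moreover, conclusions (a) and (b) of Theorem \ref{main} hold, and $K$ may be taken finite.
\end{theorem}

\begin{remark}\rm
We do not characterise the functions $\psi\in\mathcal{D}$ for which every solution is $\sigma$-moderate. Nor do we decide the case of branching mechanisms in the plane. Our planar examples, given by Theorem \ref{powers} with $q>3$, belong to $\mathcal{D}$ but are not branching mechanisms.
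\end{remark}

\section{Proof of Theorems \ref{key} and \ref{points}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{key}]
There are two stages. Lemma \ref{backbone} first carries the value $\lambda_n$ from the cap to a distance $\rho$ much larger than $\ell_n$. Beyond that distance the absorption turns out to be small.

Let $a,\varepsilon\in(0,1)$ be constants, to be chosen in this order and independently of $n$ and $y$, with $a\varepsilon^{1-p}\geq1$. Write $\ell=\ell_n$ and
\[
\rho=\ell\,(a\varepsilon^{1-p})^{1/2},\qquad\mu=\varepsilon\lambda_n,\qquad s=\mu\rho^{d-1}=a^{(d-1)/2}\varepsilon^{-\gamma}\sigma_n .
\]
By (\ref{small}), $\rho\to0$ and $s\to0$ as $n\to\infty$. Put $u=u_{Q(y,\ell)}$ and $W=W(y,\rho)$. Below, $c$ and $C$ do not depend on $n,y,a,\varepsilon$ or $t$.

\medskip

{\it First stage.} Work at level $\Lambda=n\lambda_n$. By Definition \ref{corner}(ii), the killing rate is at most $C_0\ell^{-2}$. Lemmas \ref{backbone} and \ref{passage} give, for $x\in W$,
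\[
u(x)\geq n\lambda_n\,E_x\big[e^{-C_0\tau_D/\ell^2};\,\xi_{\tau_D}\in Q(y,\ell)\big]\geq n\lambda_n\,e^{-C\rho/\ell}.
\]
The ratio $\rho/\ell$ does not depend on $n$. Hence, for large $n$,
\begin{equation}\label{stage1}
u\geq\lambda_n\geq\mu\qquad\text{on }W .
\end{equation}

\medskip

{\it Second stage.} Let $H(x)$ be the $P_x$-probability of hitting $W$ before leaving $D$. Put $w=S_{D\setminus W}(\mu\mathbf{1}_{\partial W})$. By (\ref{stage1}) and comparison, $u\geq w$. By (\ref{mild}), $w\leq\mu H$, and so
\begin{equation}\label{stage2}
u\geq\mu H-G_D[\psi(\mu H)]\qquad\text{on }D\setminus W .
\end{equation}
On $W$ we have $\mathsf{p}(\cdot,y)\geq c\rho^{1-d}$. The maximum principle and (\ref{poisson}) therefore give
\begin{equation}\label{Hup}
H(z)\leq C\min\{1,(\rho/|z-y|)^{d-1}\},\qquad z\in D .
\end{equation}
Similarly, (\ref{Gup}) shows that $G(\cdot,y+\rho\mathbf{n}_y)\leq C\rho^{2-d}$ on $\partial W$, so that $H\geq c\rho^{d-2}G(\cdot,y+\rho\mathbf{n}_y)$ outside $W$. With (\ref{Glow}), this yields a constant $c_1=c_1(D)>0$ such that
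\begin{equation}\label{Hlow}
\mu H(x)\geq c_1sb^{1-d}\qquad\text{if }\delta(x)=b\geq4\rho\text{ and }|x-y|\leq2b .
\end{equation}

Define $b=b_n$ by $c_1sb^{1-d}=3t$. Then $b_n\to0$, and $(b/\rho)^{d-1}=c_1\varepsilon\lambda_n/(3t)\to\infty$. For large $n$, and $x$ as in the statement of the theorem, (\ref{Hlow}) thus gives $\mu H(x)\geq3t$.

We now bound $G_D[\psi(\mu H)](x)$. If $|z-y|\geq b/2$, then $\mu H(z)\leq Ct$ by (\ref{Hup}). This region contributes at most $\psi(Ct)E_x\tau_D\leq C\psi(Ct)b$.

If $|z-y|<b/2$, then $|x-z|\geq b/2$, and (\ref{Gup}) gives $G(x,z)\leq C|z-y|b^{1-d}$. Since $\mu H\leq\lambda_n$, Definition \ref{corner}(i) gives
\[
\psi(\mu H)\leq\psi(1)+C_0\psi(\lambda_n)\varepsilon^pH^p .
\]
The term $\psi(1)$ contributes at most $Cb$. By (\ref{Hup}), and because $(d-1)p>d+1$, the other term contributes at most
\begin{align*}
Cb^{1-d}\psi(\lambda_n)\varepsilon^p\int_{\mathbb{R}^d}|z|\min\{1,(\rho/|z|)^{(d-1)p}\}\,{\rm d}z
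&\leq Cb^{1-d}\psi(\lambda_n)\varepsilon^p\rho^{d+1}\\
&=Csb^{1-d}\,\varepsilon^{p-1}(\rho/\ell)^2\\
&\leq C_2\,at,
\end{align*}
where $C_2$ depends only on $D$ and $\psi$.

Fix $a\in(0,1)$ with $C_2a\leq1$. Then $G_D[\psi(\mu H)](x)\leq2t$ for large $n$, uniformly in $x$ and $y$, and (\ref{stage2}) gives $u(x)\geq t$. Finally,
\[
\frac{b_n^{d-1}}{\sigma_n}=\frac{c_1a^{(d-1)/2}}{3t}\,\varepsilon^{-\gamma}.
\]
Since $\gamma>0$, this is at least $A$ once $\varepsilon$ is fixed small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
{\it The mechanism.} Put $a_0=\Lambda_0=1$. Given $a_{n-1}$ and $\Lambda_{n-1}$, let $\beta_n=a_{n-1}/\Lambda_{n-1}$. Choose $\lambda_n>\Lambda_{n-1}$ so large that
\[
\beta_n\log(\lambda_n/\Lambda_{n-1})\geq1\qquad\text{and}\qquad a_n:=\beta_n\lambda_n\geq4a_{n-1},
\]
and then set
\[
\Lambda_n=\lambda_n\exp\{n2^{-n}\sqrt{a_n}\}.
\]
We have $a_n\geq4^n$, and hence $\beta_{n+1}\leq e^{-n}\beta_n\leq\beta_n/2$. Let $\psi$ be given by (\ref{family}) with $q=2$. By (\ref{terms}),
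\begin{equation}\label{kappa}
\kappa(\lambda)\geq\tfrac12\min(\beta_n\lambda,a_n),\qquad
\kappa(\Lambda_n)\leq\sum_{j\leq n}a_j+\Lambda_n\sum_{j>n}\beta_j\leq4a_n .
\end{equation}
Splitting the range of integration at $\lambda_n$, we find
\[
\int_{\Lambda_{n-1}}^{\Lambda_n}\frac{{\rm d}\lambda}{\lambda\sqrt{\kappa(\lambda)}}\leq2\sqrt2\,a_{n-1}^{-1/2}+\sqrt2\,n2^{-n}.
\]
This is summable, so (\ref{KO}) holds and $\psi\in\mathcal{D}$. Moreover,
\begin{equation}\label{diverge}
\int_1^\infty\psi(\lambda)\lambda^{-3}\,{\rm d}\lambda\geq\frac12\sum_{n\geq1}\beta_n\log(\lambda_n/\Lambda_{n-1})=\infty .
\end{equation}

\medskip

{\it Points are null.} This is the usual integral test for a Dirac mass (compare \cite{GV}), and we include the short proof. Suppose that the trace of a moderate solution $v$ charges $y$. Apply Lemma \ref{layer} with $K=\{y\}$, for which $T_\ell$ has volume of order $\ell^d$. There is $c'>0$ such that the mean of $v$ over $T_\ell$ is at least $c'\ell^{1-d}$ for all small $\ell$. By Jensen's inequality,
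\[
\int_{T_\ell}\delta\,\psi(v)\,{\rm d}x\geq c\,\ell^{d+1}\psi(c'\ell^{1-d}).
\]
The sets $T_{2^{-j}}$ are disjoint. Summing over $j$ and using (\ref{trace}), we obtain
\[
\int_1^\infty\psi(\lambda)\lambda^{-q_c-1}\,{\rm d}\lambda<\infty .
\]
As $q_c\leq2$ for $d\geq3$, this contradicts (\ref{diverge}).

\medskip

{\it Points support solutions.} Apply Lemma \ref{passage} with killing rate $\kappa(\Lambda_n)$, with $\rho=2^{-n}$, and with $r=\rho$ or $r=\rho/2$. By (\ref{kappa}), and since $2^{-n}\sqrt{a_n}\geq1$, the lower bound it provides is at least
\begin{equation}\label{step}
\exp\{-C2^{-n}\sqrt{a_n}\}\geq\lambda_n/\Lambda_n\geq\Lambda_{n-1}/\Lambda_n
\end{equation}
for all $n\geq n_0$, where $n_0$ depends only on $D$.

Fix $y\in\partial D$ and $m>n_0$, and put $u=u_{Q(y,2^{-m})}$. Lemma \ref{backbone} at level $\Lambda_m$, together with (\ref{step}), shows that $u\geq\Lambda_{m-1}$ on $W(y,2^{-m})$. Now suppose that $n\geq n_0$ and that $u\geq\Lambda_n$ on $W'=W(y,2^{-n-1})$. Then $u\geq S_{D\setminus W'}(\Lambda_n\mathbf{1}_{\partial W'})$ by comparison. Lemma \ref{backbone} at level $\Lambda_n$, together with (\ref{step}), gives $u\geq\Lambda_{n-1}$ on $W(y,2^{-n})$. By downward induction this holds for all $n_0\leq n\leq m$. Letting $m\to\infty$ and using (\ref{outer}), we conclude that
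\begin{equation}\label{pointbound}
U_{\{y\}}\geq\Lambda_{n-1}\quad\text{on }W(y,2^{-n}),\qquad n\geq n_0 .
\end{equation}
In particular $U_{\{y\}}\neq0$. The construction of (\ref{sandwich}), with $v=0$ and $K=\{y\}$, now gives a continuum of non-zero solutions vanishing on $\partial D\setminus\{y\}$. They are positive by the strong maximum principle.

\medskip

{\it Conclusion.} Let $b=2^{-n}$ with $n$ large. By compactness, there is a finite set $K\subset\partial D$ such that the balls $W(y,b)$, $y\in K$, cover $\partial D_b$. This set is null, and $U_K\geq\Lambda_{n-1}$ on $\partial D_b$ by (\ref{pointbound}). Comparison in $D_b$ gives $U_K(z)\geq S_D(\Lambda_{n-1})(z)$, and the right-hand side increases to $u_{\partial D}(z)$ as $n\to\infty$. This proves (a) with $K$ finite. We showed in the proof of Theorem \ref{main} that (a) implies (b).
\end{proof}

\subsection{Proof of Lemma \ref{layer}}\label{tech}

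Let $\ell\leq\rho_0$ and $y\in K$. The open ball with centre $y+\frac32\ell\,\mathbf{n}_y$ and radius $\ell/2$ lies in $T_\ell$, and $\mathsf{p}(\cdot,y)\geq c\ell^{1-d}$ on it. Integrating (\ref{trace}) over $T_\ell$, we therefore obtain
\[
c\,\nu(K)\leq\frac1\ell\int_{T_\ell}v\,{\rm d}x+\int_Dg_\ell(z)\psi(v(z))\,{\rm d}z,
\qquad\text{where }g_\ell(z)=\frac1\ell\int_{T_\ell}G(x,z)\,{\rm d}x .
\]
It is enough to show that the last integral involving $\psi(v)$ tends to zero.

For $r\geq\ell$, the part of the layer $\{\delta<2\ell\}$ inside a ball of radius $r$ has volume at most $C\ell r^{d-1}$. Split $T_\ell$ into its intersections with $B(z,\ell)$ and with the dyadic shells around that ball. Then (\ref{Gup}) gives
\[
g_\ell(z)\leq\frac{C\delta(z)}{\ell}\Big(\ell+\sum_{j\geq0}\ell(2^j\ell)^{d-1}\cdot\ell(2^j\ell)^{-d}\Big)\leq C\delta(z).
\]
For fixed $z$ and small $\ell$, (\ref{Gup}) also bounds $g_\ell(z)$ by the volume of $T_\ell$ times a constant depending on $z$, so $g_\ell(z)\to0$. Since $\delta\,\psi(v)$ is integrable, dominated convergence completes the proof. \hfill$\square$

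\end{document}
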